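\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\capa}{\mathrm{cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Local uniqueness for the vacant set of random interlacements\\ on nonamenable graphs: the planarity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random interlacements are unions of infinite paths, so they could cut a graph into several large pieces however small their intensity is. On $\Z^d$, $d\ge3$, they do not \cite{Te11,DRS}.

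We decide this question for all nonamenable vertex-transitive graphs whose cycles are generated by cycles of bounded length, and in particular for all Cayley graphs of finitely presented nonamenable groups. The vacant set has a uniqueness phase if and only if the graph is one-ended and not planar. In that case local uniqueness holds with an exponentially small error, simultaneously at all small levels, and the diameter of finite vacant components has an exponential tail. Unlike for Bernoulli percolation, the existence of a uniqueness phase is not a quasi-isometry invariant among these graphs. The proof combines the theory of graph minors with a Peierls argument that runs along the trajectories.
\end{abstract}

\section{Introduction}

Random interlacements were introduced on $\Z^d$ by Sznitman \cite{Sz} and on transient graphs by Teixeira \cite{Te09b}. The interlacement $\I^u$ at level $u\ge0$ is the trace of a Poisson cloud of doubly infinite random walk paths. Its complement, the vacant set $\V^u$, satisfies
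\begin{equation}\label{eq:law}
\P[K\subseteq\V^u]=e^{-u\,\capa(K)}\qquad\text{for all finite }K .
\end{equation}
On $\Z^d$ the vacant set percolates below a level $u_*\in(0,\infty)$ and not above it \cite{Sz,SS}, and it never has two infinite components \cite{Te09a}.

The interlacement has infinite components at every positive level. Hence even for tiny $u$ the usual Peierls argument does not prevent it from forming large separating walls. Such walls were ruled out by Teixeira \cite{Te11} for $d\ge5$, and by Drewitz, R\'ath and Sapozhnikov \cite{DRS} for all $d\ge3$. This \emph{local uniqueness} property is now known on $\Z^d$ for all $u<u_*$ \cite{DGRST,GRS}. On amenable transitive graphs, Mu and Sapozhnikov \cite{MS} proved that there is at most one infinite vacant component at every level.

In this paper we treat the nonamenable case, where random walk paths sometimes do form walls, and we determine when. Throughout, $G$ is an infinite, connected, locally finite, vertex-transitive simple graph, $o$ is a vertex, and $B(o,n)$ is a ball in the graph metric. We call $G$ \emph{coarsely simply connected} if, for some integer $t\ge3$, every cycle is a sum modulo $2$ of cycles of length at most $t$. Every Cayley graph of a finitely presented group has this property. Our main results are the following two theorems.

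\begin{theorem}[Planarity dichotomy]\label{thm:main}
Let $G$ be nonamenable and coarsely simply connected. The following are equivalent.
\begin{itemize}
\item[(a)] For some $u>0$, almost surely $\V^u$ has exactly one infinite component.
\item[(b)] $G$ is one-ended and not planar.
\item[(c)] For some $u_1>0$, almost surely $\V^u$ has exactly one infinite component for every $u\in[0,u_1]$.
\end{itemize}
\end{theorem}

\begin{theorem}[Local uniqueness]\label{thm:local}
Let $G$ be nonamenable, coarsely simply connected, one-ended and not planar. There are $u_1,c>0$, $C<\infty$ and an integer $\kappa\ge2$ such that for all $n\ge1$,
\begin{equation}\label{eq:exist}
\P\big[\text{an infinite component of $\V^{u_1}$ meets $B(o,n)$}\big]\ge1-Ce^{-cn}
\end{equation}
and
\begin{equation}\label{eq:uniq}
\P\left[\begin{array}{c}\text{for every $u\le u_1$, at most one component of $\V^u\cap B(o,\kappa n)$}\\ \text{meets both $B(o,n)$ and the sphere of radius $\kappa n$ about $o$}\end{array}\right]\ge1-Ce^{-cn}.
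\end{equation}
\end{theorem}

These are the analogues of the two statements of \cite[Theorem 1.1]{DRS}, with exponential instead of stretched exponential errors. As in \cite{GRS}, uniqueness holds at all levels on a single event. If both events above occur and the component of $o$ reaches distance $\kappa n$, then that component is infinite. This gives the following bound.

\begin{corollary}\label{cor:finite}
Under the assumptions of Theorem \ref{thm:local}, there are $c>0$ and $C<\infty$ such that the component $\mathcal C^u$ of $o$ in $\V^u$ satisfies
\[
\P[n\le\mathrm{diam}(\mathcal C^u)<\infty]\le Ce^{-cn}\qquad\text{for all $u\le u_1$ and $n\ge1$.}
\]
\end{corollary}

Theorem \ref{thm:main} is the counterpart of the theorem of Babson and Benjamini \cite{BB} that Bernoulli percolation has a uniqueness phase on every one-ended finitely presented group. There is no planar exception in the Bernoulli case (see also \cite{BS}). For interlacements the exception is exactly graph-theoretic planarity. For instance, the standard Cayley graph of a surface group of genus two has no uniqueness phase, while any non-planar Cayley graph of the same group has one. Together with \cite{MS}, the theorem shows that on every transient, coarsely simply connected, one-ended, non-planar transitive graph there is at most one infinite vacant component when $u$ is small. To our knowledge, no general uniqueness result for the vacant set was available in the nonamenable case.

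Our results concern small levels. We have not been able to settle the main problem that remains on $\Z^d$, namely whether $\V^{u_*}$ percolates. The recent proofs of the corresponding statement for Bernoulli percolation (see \cite{WY} and the references there) use independence in a way that we could not replace.

\medskip

We now outline the proof of Theorem \ref{thm:local}. The first step is to show that a single trajectory does not separate $G$ (Section \ref{sec:single}). The complement of a trajectory has only finitely many ``sides'' at infinity. A theorem of Thomassen \cite{Th} provides arbitrarily large clique minors in $G$. The linkage lemma of Robertson and Seymour \cite{RS} then lets us reroute a finite piece of the trajectory through such a minor so that all sides become connected. Rerouting rays through clique minors is a familiar device in infinite graph theory. Since finite reroutings preserve null sets, ergodicity shows that the sides were almost surely connected to begin with. This is the only use of non-planarity.

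It follows that a trajectory has a positive density of narrow places that can be bypassed locally. We may declare these places vacant without joining any large vacant components, and this breaks the trajectory into finite pieces. The idea goes back to the decomposition into sausages in \cite{Te11}.

The second step is to show that the pieces of all trajectories together form only small clusters (Section \ref{sec:coarse}). Other trajectories may spoil the bypasses, and several trajectories may run side by side. In \cite{Te11,DRS} such effects are handled by renormalization in space, where the number of positions at each scale is polynomial. Here balls grow exponentially, so we coarse grain in time instead. We cut each trajectory into windows of $L$ steps and sum over chains of windows. All returns of trajectories to a chain are controlled at once by the $\ell^2$ norm of the tail of the Green operator.

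The paper is organized as follows. Section \ref{sec:prelim} contains notation and the results from graph theory that we use. Sections \ref{sec:single} and \ref{sec:coarse} carry out the two steps just described. Both theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:ex} shows by an example that the uniqueness phase can be a proper part of the supercritical phase.

\section{Notation, model, preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Let $V$ be the vertex set of $G$, $\Delta$ its degree and $d$ its graph metric. For $K\subseteq V$, write $B(K,r)$ for the set of vertices within distance $r$ of $K$, and $G\setminus K$ for the subgraph induced on $V\setminus K$. The graph is \emph{one-ended} if $G\setminus K$ has exactly one infinite component for every finite $K$.

Paths are nearest-neighbor paths, and a \emph{ray} is an infinite self-avoiding path. For a path $w$, the symbol $w[a,b]$ denotes both the subpath between times $a$ and $b$ and its set of vertices. A set is \emph{$r$-connected} if any two of its points are joined by a sequence in the set with steps of length at most $r$. The maximal $r$-connected subsets of a set are its \emph{$r$-components}. By transitivity and compactness, every vertex lies on a doubly infinite geodesic.

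From now on $G$ is nonamenable. This means that there is $h>0$ such that every finite set $K$ has at least $h|K|$ neighbors outside $K$. Constants may depend on $G$.

\subsection{Simple random walk and random interlacements}

The transition kernel $p_n(x,y)$ of simple random walk is symmetric. Nonamenability is equivalent to $\rho<1$, where $\rho$ is the norm of $p_1$ on $\ell^2(V)$ (see \cite[Chapter 6]{LP}). Put $g_L=\sum_{n\ge L}p_n$ and $g=g_0$. Then
\begin{equation}\label{eq:green}
p_n(x,y)\le\rho^n,\qquad g(x,y)\le\frac{\rho^{d(x,y)}}{1-\rho},\qquad \|g_L\|_{\ell^2\to\ell^2}\le\frac{\rho^L}{1-\rho}.
\end{equation}
The \emph{weight} of a path $\gamma$ with $\ell$ steps is $p(\gamma)=\Delta^{-\ell}$. It is unchanged by reversal. Let $P_x$ be the law of the two-sided path whose two halves are independent simple random walks from $x$. For finite $K$, the capacity $\capa(K)$ is the sum over $x\in K$ of the probability that the walk from $x$ never returns to $K$.

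A \emph{trajectory} is a two-sided path that visits each vertex finitely often, taken modulo time shifts. The interlacement intensity $\nu$ is the measure on trajectories with the following property \cite{Sz,Te09b}. For every finite $K$, the trajectories that meet $K$, parametrized so that they first do so at time $0$, are distributed as $\sum_{x\in K}P_x[\,\cdot\,;\,w(j)\notin K\text{ for all }j<0]$. Take $K=\{x\}$, shift to each later visit to $x$, and use the reversibility of the excursions from $x$. This gives, for measurable $f\ge0$,
\begin{equation}\label{eq:campbell}
\int\nu(dw^*)\sum_{w\text{ parametrizing }w^*}f(w)=\sum_{x\in V}\int f\,dP_x .
\end{equation}
The measure $\sum_xP_x$ gives mass $p(\gamma)$ to the event that $w$ follows $\gamma$ during a prescribed time interval. In particular,
\begin{equation}\label{eq:both}
\nu(\text{trajectories meeting both $K$ and $K'$})\le2\sum_{x\in K,\,y\in K'}g(x,y).
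\end{equation}
Consider a Poisson process of trajectories with labels in $(0,\infty)$ and intensity $\nu\otimes du$. Then $\I^u$ is the union of the trajectories with label at most $u$, and $\V^u=V\setminus\I^u$.

\subsection{Cutsets}

In this subsection $G$ is one-ended and coarsely simply connected with parameter $t$. A cycle is \emph{short} if its length is at most $t$. The first lemma is due to Babson and Benjamini \cite{BB}, and the proof is that of Tim\'ar \cite{Ti}.

\begin{lemma}\label{l:cut}
Suppose that $A$ and $V\setminus A$ are both connected. Then any two edges between $A$ and $V\setminus A$ are joined by a sequence of such edges in which consecutive terms lie on a common short cycle. In particular, the endpoints in $V\setminus A$ of these edges form a $t$-connected set.
\end{lemma}

\begin{proof}
Otherwise the edges between $A$ and $V\setminus A$ split into nonempty sets $\Pi_1,\Pi_2$ such that no short cycle meets both. A cycle has an even number of edges in $\Pi_1\cup\Pi_2$. So every short cycle, and hence every cycle, has an even number of edges in $\Pi_1$. But since $A$ and $V\setminus A$ are connected, some cycle has exactly one edge in each of $\Pi_1$ and $\Pi_2$.
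\end{proof}

\begin{lemma}\label{l:wall}
Let $S\subseteq V$, and let $\mathcal C,\mathcal C'$ be distinct infinite components of $G\setminus S$. Then $S$ has an infinite $t$-connected subset all of whose vertices are adjacent to $\mathcal C$.
\end{lemma}

\begin{proof}
Let $V\setminus A$ be the component of $G\setminus\mathcal C$ that contains $\mathcal C'$. Then $A$ is connected, and every edge from $A$ to $V\setminus A$ goes from $\mathcal C$ to $S$. There are infinitely many such edges because $G$ is one-ended. Now apply Lemma \ref{l:cut}.
\end{proof}

\subsection{Clique minors}

A \emph{$K_N$ minor} is a family of $N$ disjoint, finite, connected, pairwise adjacent sets of vertices, called its \emph{branch sets}. We use two published results.

\begin{theorem}[Thomassen \cite{Th}]\label{thm:Th}
A connected, locally finite, vertex-transitive graph that is one-ended and not planar has a $K_N$ minor for every $N$.
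\end{theorem}

\begin{theorem}[Robertson and Seymour {\cite[Section 5]{RS}}]\label{thm:RS}
Let $H$ be a finite graph with a set $Z$ of $m$ vertices and a $K_N$ minor, where $N\ge3m$. Suppose that for every set $U$ of fewer than $m$ vertices, each branch set disjoint from $U$ is joined to $Z\setminus U$ by a path in $H\setminus U$. Then for every partition $Z=Z_1\cup Z_2$ into nonempty sets there are disjoint connected sets $H_1\supseteq Z_1$ and $H_2\supseteq Z_2$ in $H$.
\end{theorem}

\section{A single trajectory does not separate}\label{sec:single}

In this section and the next, $G$ satisfies the assumptions of Theorem \ref{thm:local}. We first set up a stationary version of the walk. We then prove the deterministic rerouting lemma, and deduce that a long piece of the walk is likely to contain a place that can be bypassed.

\subsection{A stationary walk}

We do not assume that $G$ is unimodular, so we use the standard representation of the walk by automorphisms. For each neighbor $y$ of $o$, fix an automorphism $\phi_y$ with $\phi_yo=y$. Let $(\xi_n)_{n\in\Z}$ be independent and uniform among the $\phi_y$. Define $\psi_0=\mathrm{id}$, $\psi_n=\psi_{n-1}\xi_n$ and $X(n)=\psi_no$ for $n\in\Z$.

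Given the past, $(X(n))_{n\ge0}$ is a simple random walk. Shifting the sequence $\xi$ by $k$ replaces $X$ by $\psi_k^{-1}X(k+\cdot)$. So for events invariant under automorphisms, $X$ is stationary and ergodic. By \eqref{eq:green},
\begin{equation}\label{eq:near}
\P[d(X(i),X(j))\le r]\le|B(o,r)|\,\rho^{j-i}\qquad\text{for }i\le j .
\end{equation}
Thus almost surely $X$ visits each vertex finitely often. Fix $s\ge1$ with $|B(o,2t)|\rho^s/(1-\rho)^2<1$. We call a time $n$ a \emph{neck} of a two-sided path $w$ if
\[
d\big(w(-\infty,n],\,w[n+s,\infty)\big)>2t .
\]
By \eqref{eq:near}, time $0$ is a neck of $X$ with positive probability. By ergodicity, almost surely the set of necks of $X$ is unbounded in both directions.

\subsection{Rerouting}

\begin{lemma}\label{l:reroute}
Let $w$ be a two-sided path that visits each vertex finitely often and whose set of necks is unbounded in both directions. One can replace a finite subpath of $w$ by a finite path with the same endpoints so that the complement of the new path has at most one infinite component.
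\end{lemma}

\begin{proof}
Let $T=w(\Z)$. For finite $F\subseteq V$, let $k(F)$ be the number of infinite components of $G\setminus(T\cup F)$.

\emph{Step 1: $k(F)\le2\Delta s$.} Suppose that $k(F)\ge2$ and let $\mathcal C$ be one of these components. By Lemma \ref{l:wall} there is an infinite $t$-connected set $\Pi\subseteq T\cup F$ whose vertices are adjacent to $\mathcal C$. Suppose that $\Pi$ contains $w(j)$ for arbitrarily large $j$. For every sufficiently large neck $n$, the sets $F\cup w(-\infty,n]$ and $w[n+s,\infty)$ are at distance greater than $t$, and both meet $\Pi$. So $\Pi$ meets $w[n+1,n+s-1]$. If instead $\Pi$ contains $w(j)$ for arbitrarily negative $j$, the same holds for every sufficiently negative neck. The set $w[n+1,n+s-1]$ is adjacent to fewer than $\Delta s$ components, so at most $\Delta s$ components are of each kind.

Choose $F_0$ maximizing $k(F)$, and let $k=k(F_0)$. If $k\le1$, no replacement is needed. Otherwise choose rays $Q_1,\dots,Q_k$, one in each infinite component of $G\setminus(T\cup F_0)$. By maximality,
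\begin{equation}\label{eq:sides}
\begin{array}{c}\text{for finite $F\supseteq F_0$, every infinite component of $G\setminus(T\cup F)$}\\ \text{contains a tail of one of $Q_1,\dots,Q_k$.}\end{array}
\end{equation}
Fix a neck $n_0$ and rays $Q_-\subseteq w(-\infty,n_0]$ and $Q_+\subseteq w[n_0+s,\infty)$. We now have $m=k+2$ disjoint rays.

\emph{Step 2: attaching a clique minor to the rays.} Take $N\ge3m$ with $h(N-2m)\ge2m$, and a $K_N$ minor in $G$, which exists by Theorem \ref{thm:Th}. Let $Y$ consist of one vertex from each branch set. We claim that each of our rays $Q$ is joined to $Y$ by $2m$ disjoint paths.

Let $|U|<2m$. At least $N-2m$ branch sets avoid $U$, and they lie in a single component of $G\setminus U$. This component has fewer than $2m$ neighbors, so it is infinite by the choice of $N$. As $G$ is one-ended, it contains a tail of $Q$. Hence $U$ does not separate $Y$ from $Q$, and the claim follows from Menger's theorem.

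Fix these paths. Let $F\supseteq F_0$ be a finite set containing the branch sets, all these paths and, for each ray, an initial segment that includes the endpoints of its $2m$ paths.

\emph{Step 3: linking.} Choose $a<n_0$ and $b>n_0+s$ such that $T_-=w(-\infty,a]$ and $T_+=w[b,\infty)$ avoid $F$. Let $z_\pm$ be the first vertex of $Q_\pm$ in $T_\pm$. For $i\le k$, let $z_i$ be a vertex of $Q_i$ after its last visit to $F$. Let $Z$ be the set of these $m$ terminals. Let $H$ be the subgraph induced on the union of $F$ and the $m$ initial segments of the rays up to their terminals. Then
\begin{equation}\label{eq:H}
H\cap(T_-\cup T_+)=\{z_-,z_+\},\qquad\text{and $Q_i$ avoids $H$ after $z_i$ for $i\le k$.}
\end{equation}

We check the hypothesis of Theorem \ref{thm:RS}. Let $|U|<m$. One of the $m$ disjoint segments avoids $U$. Of the $2m$ paths that join this segment to $Y$, fewer than $m$ meet $U$, and fewer than $m$ end in a branch set that meets $U$. So the terminal of this segment is joined in $H\setminus U$ to a branch set that avoids $U$, and therefore to every such branch set.

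We obtain disjoint connected sets $H_1\supseteq\{z_-,z_+\}$ and $H_2\supseteq\{z_1,\dots,z_k\}$ in $H$. Define $w'$ as follows. It follows $w$ up to a time $a'\le a$ with $w(a')=z_-$, goes to $z_+$ inside $H_1$, and then follows $w$ from a time $b'\ge b$ with $w(b')=z_+$. By \eqref{eq:H}, the union of $H_2$ and the parts of $Q_1,\dots,Q_k$ after their terminals is a connected set that avoids $w'$. The set $w'(\Z)$ is contained in $T\cup H$ and differs from it by finitely many vertices. So every infinite component of $G\setminus w'(\Z)$ contains an infinite component of $G\setminus(T\cup H)$. By \eqref{eq:sides} it meets the connected set just described. Hence there is only one.
\end{proof}

\begin{proposition}\label{p:single}
Almost surely $G\setminus X(\Z)$ has at most one infinite component.
\end{proposition}

\begin{proof}
Call a path \emph{separating} if its complement has at least two infinite components. By ergodicity, $X$ is separating with probability $0$ or $1$. Suppose that the probability is $1$.

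Let $\alpha,\beta$ be finite paths from $o$ with the same endpoint. Condition $X$ to follow $\alpha$ from time $0$, and replace this piece by $\beta$. By the Markov property, the result has the law of $X$ conditioned to follow $\beta$, so it is almost surely separating. There are countably many pairs $\alpha,\beta$, and by stationarity the replacement may start at any time. So almost surely every finite rerouting of $X$ is separating. This contradicts Lemma \ref{l:reroute}.
\end{proof}

\subsection{Places that can be bypassed}

\begin{definition}\label{def:cut}
Let $R\ge2$ and $L\ge s$. A path $w[0,3L]$ is \emph{cuttable} if there is $n\in[L,2L-s]$ such that, with $J=w[n,n+s]$,
\begin{itemize}
\item[(1)] $d(w[0,n],\,w[n+s,3L])>2t$;
\item[(2)] $d(J,\,w[0,L]\cup w[2L,3L])>R$;
\item[(3)] among the components of $B(J,R)\setminus w[0,3L]$ adjacent to $J$, at most one contains a vertex at distance $R$ from $J$.
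\end{itemize}
\end{definition}

This property is invariant under automorphisms and under time reversal. Let $\varepsilon_L$ be the probability that a simple random walk of $3L$ steps is not cuttable.

\begin{lemma}\label{l:eps}
There is $R\ge2$ for which $\varepsilon_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $J=X[0,s]$. By Proposition \ref{p:single}, almost surely (3) holds for all large $R$ when $w[0,3L]$ is replaced by $X(\Z)$. Indeed, for large $R$ the finite components adjacent to $J$ lie in $B(J,R-1)$, and the other neighbors of $J$ outside $X(\Z)$ are connected to each other in $B(J,R)\setminus X(\Z)$.

We can therefore fix $R$, and then $q>s$, so that the following event has positive probability: $0$ is a neck, (3) holds for $X(\Z)$, and $X(j)\notin B(J,R)$ for $|j|\ge q$. By ergodicity, with probability tending to $1$ the shift of this event occurs at some time $n\in[L+q,2L-q]$. Then $X[0,3L]$ is cuttable.
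\end{proof}

We fix such an $R$ and put $D=\max(R,2t)$ and $r_0=2R+s$.

\section{Coarse graining of the trajectories}\label{sec:coarse}

We now cut the trajectories into windows, which are clean or dirty. Lemma \ref{l:chain} shows that long chains of dirty windows are exponentially unlikely. We then open each clean window at its bypass. The remaining occupied set has small clusters (Lemma \ref{l:small}), and the opening joins no large vacant components (Lemma \ref{l:bypass}).

\subsection{Windows}

Let $u_1>0$ and $L\ge s$, to be chosen below. Independently for each trajectory with label at most $u_1$, choose uniformly one of the $L$ ways to cut it into consecutive subpaths of $L$ steps. These subpaths are the \emph{windows}. Each window has a predecessor and a successor on its trajectory, and we call these \emph{consecutive} to it. Two distinct windows are \emph{close} if they are within distance $D$ of each other. Consecutive windows are close.

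\begin{definition}
A window is \emph{clean} if the path formed by its predecessor, itself and its successor is cuttable, and no other window is close to it. Otherwise it is \emph{dirty}.
\end{definition}

A \emph{block} is a finite string of consecutive windows. A family of blocks is \emph{separated} if any two that lie on the same trajectory have at least one full window between them.

\begin{lemma}\label{l:blocks}
Fix $k\ge1$ and positive multiples $\ell_1,\dots,\ell_k$ of $L$. Let $\Gamma$ be a set of $k$-tuples of paths with these lengths. Assume that in each tuple of $\Gamma$, every vertex lies on at most three of the paths. Then the expected number of separated $k$-tuples of blocks whose paths form an element of $\Gamma$ is at most
\[
\eta^k\sum_{(\gamma_1,\dots,\gamma_k)\in\Gamma}\ \prod_{i=1}^kp(\gamma_i),\qquad\text{where }\ \eta=u_1+\frac{3\rho^L}{1-\rho}.
\]
\end{lemma}

\begin{proof}
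Fix a tuple in $\Gamma$, and let $x_i$ and $y_i$ be the first and last vertices of $\gamma_i$. Classify the tuples of blocks by recording, for each $i$, which of the other blocks most recently precedes block $i$ on its trajectory, if any. We apply the multivariate Mecke formula \cite[Theorem 4.4]{LaPe} and \eqref{eq:campbell} to each class. A block with no predecessor contributes the factor $(u_1/L)\,p(\gamma_i)$. A block preceded by block $j$ contributes $\sum_{n\ge1}p_{nL}(y_j,x_i)\,p(\gamma_i)\le g_L(y_j,x_i)\,p(\gamma_i)$. Summing over the classes gives at most $\prod_ip(\gamma_i)$ times
\[
\prod_{i=1}^k\Big(u_1+\sum_{j=1}^kg_L(y_j,x_i)\Big)\le\Big(u_1+\frac1k\sum_{i,j}g_L(y_j,x_i)\Big)^k ,
\]
where we used the inequality of arithmetic and geometric means. The functions $\sum_i\mathbf 1_{\{x_i\}}$ and $\sum_j\mathbf 1_{\{y_j\}}$ have squared $\ell^2$ norm at most $3k$. By \eqref{eq:green}, the double sum is at most $3k\rho^L/(1-\rho)$.
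\end{proof}

\subsection{Chains of dirty windows}

Consider the graph whose vertices are the dirty windows and whose edges join close windows. A \emph{chain} is a geodesic $\sigma_1,\dots,\sigma_m$ in this graph.

\begin{lemma}\label{l:chain}
One can choose $L$ and $u_1>0$ so that for all $x\in V$ and $m\ge1$,
\[
\P[\text{there is a chain $\sigma_1,\dots,\sigma_m$ with $x\in\sigma_1$}]\le C\,2^{-m}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=(L+1)^2|B(o,D)|$. The paths of $L$ steps whose $j$th vertex lies in a set $K$ have total weight $|K|$. Hence those that come within distance $D$ of a given path of $L$ steps have total weight at most $\Lambda$. By Lemma \ref{l:eps}, we can choose first $L$ and then $u_1$ so that
\begin{equation}\label{eq:choice}
\varepsilon_L\le16^{-7}\qquad\text{and}\qquad\Lambda\eta\le16^{-7}.
\end{equation}

\emph{Step 1: a separated family of blocks.} Consider a chain. Call the step from $\sigma_i$ to $\sigma_{i+1}$ a \emph{jump} if these windows are not consecutive. The jumps split the chain into \emph{runs}. Each run is a block, which the chain traverses either forwards or backwards in time. Since the chain is a geodesic, $\sigma_i$ and $\sigma_j$ are close only if $|i-j|=1$. So windows in different runs are never consecutive, and the runs form a separated family.

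Divide the first $7\lfloor m/7\rfloor$ indices into groups of seven successive indices. Suppose that a group $i-3,\dots,i+3$ lies within one run. Since $\sigma_i$ is dirty, at least one of the following holds, and we choose one that does.
\begin{itemize}
\item[(A)] The path formed by $\sigma_{i-1},\sigma_i,\sigma_{i+1}$ is not cuttable.
\item[(B)] Some window $\tau_i$ other than $\sigma_{i-1}$ and $\sigma_{i+1}$ is close to $\sigma_i$.
\end{itemize}
In case (B), fix such a \emph{witness} $\tau_i$. It is not in the chain. It is dirty, because it is close to $\sigma_i$ and not consecutive to it. As the chain is a geodesic, $\tau_i$ can be close to $\sigma_j$ only if $|i-j|\le2$. For these $j$, both windows consecutive to $\sigma_j$ are in the chain. So $\tau_i$ is not consecutive to any window of the chain. Witnesses of different groups are neither equal nor close, since otherwise the chain could be shortened.

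Thus the runs and the witnesses together form a separated family of blocks. A vertex lies on at most two windows of the chain and on at most one witness, so it lies on at most three of these blocks.

\emph{Step 2: summation.} The \emph{type} of the chain records the positions of the jumps, the direction of each run, and the choices between (A) and (B). There are at most $8^m$ types. Fix one, with $n_J$ jumps, $n_A$ groups in case (A) and $n_B$ groups in case (B). A group that does not lie within one run contains a jump, so
\[
n_J+n_A+n_B\ge\lfloor m/7\rfloor .
\]
Apply Lemma \ref{l:blocks} to the $k=1+n_J+n_B$ blocks. We take for $\Gamma$ the tuples of paths in which no vertex lies on more than three paths, $\sigma_1$ contains $x$, the two windows at each jump are close, each witness is close to its window, and each triple in case (A) is not cuttable.

We sum the weights window by window, in the order of the chain. The first window contributes at most $L+1$. The first window of each later run contributes at most $\Lambda$, and so does each witness. All other windows continue a run from a known vertex, so their weights are the probabilities of simple random walk steps, whichever the direction of the run. The triples in case (A) are disjoint and consist of such windows. By the Markov property and the invariance of cuttability under reversal, each of them contributes $\varepsilon_L$. The probability that a chain of this type exists is therefore at most
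\[
(L+1)\,\eta\,(\Lambda\eta)^{n_J+n_B}\,\varepsilon_L^{n_A}\le(L+1)\,16^{-7\lfloor m/7\rfloor}\le(L+1)\,16^{6}\,16^{-m}.
\]
Summing over the types completes the proof.
\end{proof}

From now on $L$ and $u_1$ are fixed as in \eqref{eq:choice}.

\subsection{Opening the clean windows}

Let $\sigma$ be a clean window, and let $w[0,3L]$ be the path formed by its predecessor, itself and its successor. Take the first $n$ that satisfies Definition \ref{def:cut}, and put
\[
J_\sigma=w[n,n+s],\qquad N_\sigma=B(J_\sigma,R),\qquad M_\sigma=J_\sigma\setminus\big(w[L,n]\cup w[n+s,2L]\big).
\]
By condition (2) and the definition of a clean window,
\begin{equation}\label{eq:alone}
\text{$\sigma$ is the only window that meets $N_\sigma$.}
\end{equation}
For $u\le u_1$ define
\[
S^u=\I^u\setminus\bigcup_{\sigma\text{ clean}}M_\sigma,\qquad S=S^{u_1}.
\]
Cleanliness always refers to level $u_1$, so that $S^u\subseteq S$.

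\begin{lemma}\label{l:small}
For all $x\in V$ and $\ell\ge1$,
\[
\P[\text{$x$ lies in a $2t$-component of $S$ of diameter at least $\ell$}]\le Ce^{-c\ell}.
\]
\end{lemma}

\begin{proof}
The set $S$ is covered by \emph{cells} of diameter at most $L$: the dirty windows, and the two halves $w[L,n]$ and $w[n+s,2L]$ of each clean window. Call two cells neighbors if they are within distance $2t$.

The first half of a clean window $\sigma$ is at distance greater than $2t$ from its second half and from its successor, by condition (1). It is also at distance greater than $2t$ from all windows not consecutive to $\sigma$. So its only possible neighbors lie in the predecessor of $\sigma$. If the predecessor is clean, condition (1) excludes its first half. Hence the first half of $\sigma$ has at most one neighbor, and by symmetry so does the second half. In a self-avoiding sequence of neighboring cells, all cells except possibly the first and the last are therefore dirty windows.

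On the event in the lemma, the $2t$-component of $x$ contains a vertex $y$ with $d(x,y)\ge\ell/2$. For large $\ell$, we obtain a path of dirty windows, and hence a chain, from a window meeting $B(x,L+2t)$ to one meeting $B(y,L+2t)$. This chain has at least $(\ell/2-2L-4t)/(L+D)$ windows. Now apply Lemma \ref{l:chain}.
\end{proof}

\begin{lemma}\label{l:bypass}
For every $u\le u_1$ there is a set $\mathcal Z^u\subseteq V$ with the following properties.
\begin{itemize}
\item[(i)] Each component of $\mathcal Z^u$ has diameter at most $r_0$, and each component of $\V^u$ that meets $\mathcal Z^u$ is contained in it.
\item[(ii)] If a path $\pi$ avoids $S^u$, then any two of its vertices outside $\mathcal Z^u$ are connected in $\V^u\cap B(\pi,r_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider only clean windows $\sigma$ on trajectories with label at most $u$. By \eqref{eq:alone}, $\V^u\cap N_\sigma=N_\sigma\setminus\sigma$. Call a component of this set \emph{trapped} if it is adjacent to $M_\sigma$ and contains no vertex at distance $R$ from $J_\sigma$. A trapped component is a component of $\V^u$, and all its neighbors lie in $N_\sigma$. By condition (3), at most one other component of $N_\sigma\setminus\sigma$ is adjacent to $M_\sigma$. Call it $O_\sigma$.

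Let $Z_\sigma$ be the union of $M_\sigma$ and the trapped components, and let $\mathcal Z^u=\bigcup_\sigma Z_\sigma$. The set $Z_\sigma$ and all its neighbors lie in $N_\sigma$, which has diameter at most $r_0$. By \eqref{eq:alone}, neither $Z_\sigma$ nor its neighbors meet $M_{\sigma'}$ for $\sigma'\ne\sigma$. It follows that the sets $Z_\sigma$ are disjoint and pairwise non-adjacent. This proves (i).

A neighbor of $Z_\sigma$ outside $Z_\sigma\cup S^u$ is vacant and adjacent to $M_\sigma$, so it lies in $O_\sigma$. The vertices of $\pi$ outside $\mathcal Z^u$ are vacant. Each excursion of $\pi$ into $\mathcal Z^u$ stays in one set $Z_\sigma$, and it enters from $O_\sigma$ and exits to $O_\sigma$. Replacing it by a path in $O_\sigma$ proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:proofs}

\subsection{Proof of \eqref{eq:exist}}

We may assume that $n'=n-r_0-2\ge1$. Suppose that no infinite component of $\V^{u_1}$ meets $B(o,n)$. Then no ray that avoids $S$ starts in $B(o,n'+1)$. Indeed, by Lemma \ref{l:bypass}, such a ray would have a vertex outside $\mathcal Z^{u_1}$ within distance $r_0+1$ of its start, and this vertex would lie in an infinite vacant component.

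Let $A_0$ be the union of $B(o,n')$ and the components of $G\setminus S$ that meet $B(o,n'+1)$. It is finite and connected, and all its neighbors lie in $S$. Let $A$ be the complement of the infinite component of $G\setminus A_0$. By Lemma \ref{l:cut}, the neighbors of $A$ form a $t$-connected subset of $S$.

Fix a doubly infinite geodesic $(v_j)_{j\in\Z}$ with $v_0=o$. Each of its halves meets this subset. So for some $j>n'$, the vertex $v_j$ lies in a $2t$-component of $S$ of diameter greater than $j$. By Lemma \ref{l:small}, this has probability at most $\sum_{j>n'}Ce^{-cj}$. \qed

\subsection{Proof of \eqref{eq:uniq}}

Balls grow at most exponentially. So by Lemma \ref{l:small} there is an integer $\lambda$ such that, with probability at least $1-Ce^{-n}$, every $2t$-component of $S$ that meets $B(o,n+2t)$ has diameter at most $\lambda n$. We show that this implies the event in \eqref{eq:uniq}, with $\kappa=2\lambda+6t+r_0+3$.

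Let $K$ be the union of $B(o,n)$ and these $2t$-components. Every vertex of $S\setminus K$ is at distance greater than $2t$ from $K$. The set $B(K,t)$ is connected and contained in $B(o,\bar n)$, where $\bar n=n+\lambda n+3t$. Let $A$ be the complement of the infinite component of $G\setminus B(K,t)$.

We have $A\subseteq B(o,2\bar n)$. Indeed, suppose that $d(o,v)>2\bar n$ and take a doubly infinite geodesic through $v$. If both of its halves met $B(o,\bar n)$, that ball would contain two points at distance greater than $2\bar n$. So one half avoids $B(o,\bar n)$, and $v\notin A$.

Let $\Sigma$ be the set of vertices that lie on an edge from $A$ to $V\setminus A$, or on a short cycle containing such an edge. By Lemma \ref{l:cut}, $\Sigma$ is connected. The endpoint in $A$ of such an edge is at distance exactly $t$ from $K$. So every vertex of $\Sigma$ is at distance between $t/2$ and $3t/2$ from $K$. Hence $\Sigma$ avoids $S$ and lies in $B(o,2\bar n)$.

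Now let $u\le u_1$, and consider two paths in $\V^u\cap B(o,\kappa n)$ from vertices $x,x'\in B(o,n)$ to the sphere of radius $\kappa n$. Since $\kappa n>2\bar n+r_0$, both paths leave $A$, and they meet $\Sigma$ before they do so. Thus $x$ and $x'$ are joined by a path in $B(o,2\bar n)$ that avoids $S^u$. Their vacant components have diameter greater than $r_0$, so $x,x'\notin\mathcal Z^u$ by Lemma \ref{l:bypass}(i). By Lemma \ref{l:bypass}(ii), they are connected in $\V^u\cap B(o,\kappa n)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:local} and the Borel--Cantelli lemma show that (b) implies (c). Clearly (c) implies (a). It remains to show that (a) implies (b), and for this coarse simple connectivity is not needed.

Let $\theta(u)$ be the probability that $o$ lies in an infinite component of $\V^u$. If almost surely there is at most one infinite component, then the FKG inequality \cite{Te09b} gives
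\begin{equation}\label{eq:fkg}
\P[x\text{ and }y\text{ are connected in }\V^u]\ge\theta(u)^2\qquad\text{for all }x,y\in V .
\end{equation}
Say that a trajectory \emph{separates} $x$ from $y$ if it meets every path between them. Let $\mu(x,y)$ be the $\nu$-measure of the set of such trajectories. The left-hand side of \eqref{eq:fkg} is at most $e^{-u\mu(x,y)}$, and (a) implies $\theta(u)>0$. So it suffices to show that $\mu$ is unbounded when (b) fails.

\medskip

\emph{Case 1: $G$ has more than one end.} Let $K_1$ be a finite connected set whose complement has at least two infinite components. Let $\mathcal C_1$ be one of them, and let $x\notin\mathcal C_1$. Fix $k$ and $\ell$.

Given $K_i$ and $\mathcal C_i$, choose an image $K_{i+1}\subseteq\mathcal C_i$ of $K_1$ under an automorphism, at distance at least $\ell$ from $K_1,\dots,K_i$. The set $V\setminus\mathcal C_i$ is connected, so it lies in one component of $G\setminus K_{i+1}$. Let $\mathcal C_{i+1}\subseteq\mathcal C_i$ be another infinite component.

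For $y\in\mathcal C_k$, every trajectory that covers one of $K_1,\dots,K_k$ separates $x$ from $y$. The trajectories that cover $K_i$ have measure $c_0>0$, independent of $i$. By \eqref{eq:both} and \eqref{eq:green}, $\mu(x,y)\ge c_0k-Ck^2\rho^\ell$. Letting $\ell\to\infty$ and then $k\to\infty$ shows that $\mu$ is unbounded.

\medskip

\emph{Case 2: $G$ is one-ended and planar.} By a theorem of Babai \cite{Ba}, $G$ is the graph of a locally finite tiling of the Euclidean or the hyperbolic plane, on which its automorphisms act as isometries. Since $G$ is nonamenable, the plane is hyperbolic. The embedding is a quasi-isometry.

Let $\mathcal L=(v_j)_{j\in\Z}$ be a geodesic of $G$. It divides the plane into two sides, and by the Morse lemma it stays within bounded distance of a hyperbolic line. A ball of radius $r$ contains at most $2r+1$ vertices of $\mathcal L$. So by \eqref{eq:green} there is $\ell$ such that a simple random walk started at distance at least $\ell$ from $\mathcal L$ avoids $\mathcal L$ with probability at least $1/2$. There is then $\ell'$ such that, for every $j$, the ball $B(v_j,\ell')$ contains vertices $a_j$ and $b_j$ on opposite sides of $\mathcal L$, both at distance at least $\ell$ from $\mathcal L$.

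Let $\gamma_j$ be a path of at most $2\ell'$ steps from $a_j$ to $b_j$ in this ball. Let $E_j$ be the set of trajectories that traverse $\gamma_j$ and avoid $\mathcal L$ before and after doing so. Since $\gamma_j$ meets $\mathcal L$, the time of this traversal is unique. Hence \eqref{eq:campbell} gives $\nu(E_j)\ge\frac14\Delta^{-2\ell'}$. The sets $E_j$ with $j\in3\ell'\Z$ are disjoint.

Finally, if $|j|<n-\ell'$, then every $w\in E_j$ separates $v_{-n}$ from $v_n$. Suppose that a path $\pi$ joins these vertices and avoids $w$. Replace the part of $\mathcal L$ between $v_{-n}$ and $v_n$ by $\pi$. The resulting curve avoids $w$. Crossing parity gives a two-coloring of its complement, which agrees with the two sides of $\mathcal L$ outside a bounded set. The path $w$ is monochromatic, but its two tails lie on opposite sides of $\mathcal L$. This is a contradiction. Hence $\mu(v_{-n},v_n)\to\infty$. \qed

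\section{An example with two supercritical phases}\label{sec:ex}

On $\Z^d$, local uniqueness holds at every supercritical level \cite{GRS}. In our setting, Theorem \ref{thm:local} cannot be extended to all supercritical levels. Let $G$ be the product of the $k$-regular tree with $\Z$, where $k\ge3$. This graph is nonamenable and one-ended, its cycles are generated by squares, and it has a $K_{3,3}$ minor. So $\V^u$ has a unique infinite component for small $u$.

\begin{proposition}
For large $k$ there is a nonempty open interval of levels $u$ at which $\V^u$ has at least two infinite components with positive probability.
\end{proposition}

\begin{proof}
Here $\Delta=k+2$ and $\Delta\rho=2\sqrt{k-1}+2$. By the variational formula for capacity and \eqref{eq:green},
\[
\capa(K)\ge\frac{|K|^2}{\sum_{x,y\in K}g(x,y)}\ge(1-\rho)|K| .
\]
At most $(\Delta\rho)^n$ paths of $n$ steps join two given vertices. Summing \eqref{eq:law} over self-avoiding paths, we see that the left-hand side of \eqref{eq:fkg} tends to $0$ as $d(x,y)\to\infty$, provided that
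\[
u>\frac{\log(\Delta\rho)}{1-\rho}=\Big(\frac12+o(1)\Big)\log k .
\]

It remains to check that $\theta(u)>0$ for $u<\log(k-1)$. In the copy of the tree through $o$, consider the $(k-1)^n$ geodesics of $n$ steps from $o$ that avoid a fixed neighbor of $o$. Let $W_n$ be the average over them of $\mathbf 1\{\gamma\subseteq\V^u\}/\P[\gamma\subseteq\V^u]$. If two of them share exactly $j$ steps, then by \eqref{eq:both} and \eqref{eq:green} the trajectories that meet both have measure at most $j+C$. Hence $\E[W_n]=1$ and
\[
\E[W_n^2]\le e^{Cu}\sum_{j\ge0}e^{uj}(k-1)^{-j}<\infty .
\]
By the Cauchy--Schwarz inequality, $\P[W_n>0]$ is bounded away from $0$, so $\theta(u)>0$. For $u$ between the two thresholds, \eqref{eq:fkg} therefore fails.
\end{proof}

\end{document}
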